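\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.}\ \em}{\par\medskip}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ecc}{\mathrm{ecc}}

\title{Approximating the diameter of a graph with one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roditty and Vassilevska Williams [arXiv 2012, STOC'13] showed that in $\Ot(m\sqrt n)$ expected time one can compute an estimate $\hat D$ of the diameter $D$ of a directed or undirected unweighted graph with $(2D-1)/3\le\hat D\le D$. We give a shorter proof. Earlier analyses compare several distances with thresholds that depend on $D$ and treat the outcomes separately. We observe that three of the distances computed by the algorithm always add up to at least $2D-1$. This follows from two triangle inequalities and holds for every choice of the sample, so no thresholds, residues modulo $3$ or restarts are needed. We also show that the randomness can be removed using only truncated breadth-first searches and a greedy choice.
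\end{abstract}

\section{Introduction}

The diameter $D$ of a graph is the largest distance from one of its vertices to another. In an unweighted graph with $n$ vertices and $m$ edges, breadth-first search (BFS) from every vertex finds $D$ in $O(mn)$ time, and searching from and to a single vertex finds it up to a factor of $2$.

Aingworth, Chekuri, Indyk and Motwani~\cite{ACIM} reduced the factor to almost $3/2$ in $\Ot(m\sqrt n+n^2)$ time. Roditty and Vassilevska Williams~\cite{RV} removed the $n^2$ term. Their main algorithmic theorem \cite[Theorem 2]{RV} is the subject of this paper. We prove it in the following form, which makes the logarithmic factor explicit.

\begin{theorem}\label{thm:main}
Given a directed or undirected unweighted graph of diameter $D$, one can compute in $O(m\sqrt{n\log n})$ expected time an integer $\hat D$ that always satisfies $(2D-1)/3\le\hat D\le D$. Equivalently, $\hat D\le D$, and $\hat D$ is at least $2h$, $2h+1$, $2h+1$ when $D$ is $3h$, $3h+1$, $3h+2$, respectively.
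\end{theorem}

The theorem has been revisited several times. Chechik et al.~\cite{CLRSTV} removed the additive error at the price of a larger running time. Cairo, Grossi and Rizzi~\cite{CGR} extended it to a tradeoff between time and accuracy for undirected graphs. Choudhary and Gold~\cite{CG} recast its proof in terms of pairs of dominating sets. Kirkpatrick, Roditty, Qi and Vassilevska Williams~\cite{KRQV} simplified and derandomized the tradeoff of~\cite{CGR} using the balls of Thorup and Zwick~\cite{TZ}.

The algorithm that we analyze is not new. The random sample and the vertex farthest from it come from~\cite{RV}. We search the Thorup--Zwick ball of that vertex, as in~\cite{KRQV}, and bound its size by the standard sampling argument. Our contribution is the proof of the approximation guarantee (Lemma~\ref{lem:approx}). The proofs in~\cite{RV,CG,KRQV} choose a threshold and branch on it, whereas ours is a single chain of inequalities with no parameter. We have not seen this argument in the literature. Section~\ref{sec:simple} contains the whole proof of Theorem~\ref{thm:main} and uses no outside result.

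Since the guarantee holds for every sample, any other way of choosing the sample can be substituted. We use this to prove the following.

\begin{theorem}\label{thm:det}
The estimate of Theorem~\ref{thm:main} can be computed deterministically in $O(m\sqrt{n\log n})$ time.
\end{theorem}

Derandomization is known to be possible: \cite{KRQV} obtain it from the algorithm of Roditty, Thorup and Zwick~\cite{RTZ} for finding the nearest sources of all vertices. Our proof does not need that algorithm. It runs one ordinary BFS from each vertex and stops it early.

Roditty and Vassilevska Williams also gave evidence that the factor $3/2$ cannot be improved in subquadratic time \cite[Theorem 1]{RV}.

\begin{theorem}\label{thm:hard}
If, for some $\eps>0$, the diameter of undirected unweighted graphs can be $(3/2-\eps)$-approximated in $O(m^{2-\eps})$ time, then CNF-SAT on $N$ variables can be solved in $O^*((2-\delta)^N)$ time for some $\delta>0$.
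\end{theorem}

We include a proof for completeness. It avoids the passage through $k$-dominating set in~\cite{RV}, but it is the now standard direct reduction (see~\cite{Wil,BCH}), and we claim no improvement over that reduction.

\paragraph{Notation.}
Let $G=(V,E)$ be the input graph, and let $d(u,v)$ be the distance from $u$ to $v$. We treat an undirected edge as two opposite directed edges. We assume that $n\ge2$ and that $G$ is strongly connected, so $m\ge n$. (Otherwise $D$ is $0$ or $\infty$, which two searches detect.) For a vertex $v$ and a nonempty set $S\subseteq V$, let
\[
\ecc(v)=\max_{u\in V}\max\{d(v,u),d(u,v)\},\qquad d(v,S)=\min_{s\in S}d(v,s),
\]
and let $B_S(v)=\{u\in V: d(v,u)<d(v,S)\}$ be the \emph{ball} of $v$. To \emph{search} $v$ is to run a BFS from $v$ in $G$ and in the reverse of $G$. This gives all distances from and to $v$ in $O(m)$ time. Throughout, $k=\lceil\sqrt{2n\ln n}\,\rceil$, and we note that $k\le n$. The notation $\Ot$ hides polylogarithmic factors, and $O^*$ hides factors polynomial in the length of the input formula.

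\section{The analysis of Roditty and Vassilevska Williams}

We first recall the original proof, for comparison only. The algorithm of~\cite{RV} samples a set $S$, finds a vertex $w$ farthest from $S$, and runs BFS from $S$, from $w$, and into the $\sqrt n$ vertices nearest to $w$. Write $D=3h+z$ with $z\in\{0,1,2\}$, and let $d(a,b)=D$. There are three cases.
\begin{enumerate}
\item If $d(w,S)\le h$, then the vertex $s\in S$ nearest to $a$ has $d(s,b)\ge2h+z$.
\item If the BFS tree of $w$ has depth at least $2h+z$, then this depth is a good estimate.
\item Otherwise, provided that $S$ hits the vertices nearest to $w$, these include the vertex $x$ at depth $h$ on a shortest path from $w$ to $b$, and $d(a,x)\ge2h+1$.
\end{enumerate}
The bounds are then compared for each $z$. Finally, the hitting property is tested, and the algorithm is restarted if it fails.

These cases serve to decide which of $d(s,b)$, $d(w,b)$ and $d(a,x)$ is large. We never need to know this. If $x$ is taken at the boundary of the ball of $w$, rather than at depth $h$, then the sum of the three distances can be bounded directly.

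\section{Simplifying the analysis}\label{sec:simple}

Given a nonempty set $S\subseteq V$, the algorithm Estimate$(G,S)$ does the following.
\begin{enumerate}
\item Search every vertex of $S$, and pick a vertex $w$ that maximizes $d(w,S)$.
\item Search $w$, and then every vertex of $T=\{w\}\cup B_S(w)$.
\item Return $\hat D=\max_{v\in S\cup T}\ecc(v)$.
\end{enumerate}
The searches of $S$ give $d(v,S)$ for all $v$, and the search of $w$ gives $T$. So the algorithm takes $O(m(|S|+|T|))$ time. We start with the running time for a random $S$.

\begin{lemma}\label{lem:time}
If $S$ consists of $k$ vertices drawn uniformly and independently, then Estimate$(G,S)$ runs in $O(mk)$ expected time.
\end{lemma}

\begin{proof}
For each $v$, fix a list of $V$ in nondecreasing order of distance from $v$. If $|B_S(v)|\ge k$, then $S$ misses the first $k$ vertices of this list. The probability that this happens for some $v$ is at most
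$n(1-k/n)^k\le ne^{-k^2/n}\le1/n$. Hence $\mathbb{E}|T|\le k+n\cdot(1/n)=k+1$.
\end{proof}

We turn to the quality of the estimate.

\begin{lemma}\label{lem:approx}
For every nonempty $S\subseteq V$, the output of Estimate$(G,S)$ satisfies $2D\le3\hat D+1$.
\end{lemma}

\begin{proof}
Let $d(a,b)=D$, and let $s$ be a vertex of $S$ nearest to $a$. If $b\in T$, then $\hat D=D$. Otherwise a shortest path from $w$ to $b$ has an edge $(x,y)$ with $x\in T$ and $y\notin T$. The definitions of $w$ and $T$ give $d(a,s)\le d(w,S)\le d(w,y)$. Going from $a$ to $b$ once through $s$ and once through $(x,y)$, we get
\begin{align*}
2D&\le\big(d(a,s)+d(s,b)\big)+\big(d(a,x)+1+d(y,b)\big)\\
&\le d(w,b)+d(s,b)+d(a,x)+1\\
&\le3\hat D+1.
\end{align*}
The second line uses $d(a,s)+d(y,b)\le d(w,y)+d(y,b)=d(w,b)$, and the third uses $w,s,x\in S\cup T$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:main}}
In $O(m\sqrt{n\log n})$ expected time one can compute an integer $\hat D$ that always satisfies $(2D-1)/3\le\hat D\le D$.
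\end{reminder}

\begin{proof}
Run Estimate on the sample of Lemma~\ref{lem:time}. The output is a distance in $G$, so $\hat D\le D$. Lemma~\ref{lem:approx} gives the lower bound.
\end{proof}

The same proof applies to graphs with edge weights in $[0,M]$, with Dijkstra's algorithm in place of BFS. The ``$1$'' in Lemma~\ref{lem:approx} becomes the weight of $(x,y)$, so we get $(2D-M)/3\le\hat D\le D$ in $\Ot(m\sqrt n)$ expected time. This is the form in which the weighted result is now quoted~\cite{KRQV}. Theorem 3 of the 2012 preprint~\cite{RV} states the weighted bound without a term depending on $M$. We do not prove that statement, and later accounts of the result include such a term~\cite{CLRSTV,KRQV}.

\section{Removing the randomness}

Theorem~\ref{thm:main} does not depend on this section. By Lemma~\ref{lem:approx}, all we need for a deterministic algorithm is a small set $S$ for which every ball is small. As in~\cite{ACIM}, we hit a neighborhood of each vertex greedily. The $n^2$ term in~\cite{ACIM} is the cost of listing $\sqrt n$ nearest vertices for every vertex. We avoid it by charging each BFS for edges as well as for vertices. Weighting vertices by degree is an idea used for distance oracles by Agarwal, Godfrey and Har-Peled~\cite{AGH}.

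\begin{lemma}\label{lem:det}
In $O(mk)$ time one can deterministically find a nonempty set $S$ of at most $k$ vertices such that $|B_S(v)|<k$ for every $v$.
\end{lemma}

\begin{proof}
Give each vertex $u$ the mass $\mu(u)=\mathrm{outdeg}(u)+m/n$, so that $\mu(V)=2m$. Run a BFS from each vertex $v$ as follows. When a vertex $u$ leaves the queue, add it to a set $N(v)$. Stop if $\mu(N(v))\ge km/n$, and otherwise scan the edges out of $u$. The threshold is eventually reached, since $km/n\le\mu(V)$.

The vertices whose edges were scanned have total mass below $km/n$. So there are fewer than $k$ of them, and they have fewer than $km/n$ outgoing edges. Hence $|N(v)|\le k$, and all $n$ searches together take $O(mk)$ time. (We mark visited vertices with the name of $v$, so marks need not be cleared.)

While some set $N(v)$ is not hit by $S$, add to $S$ a vertex that lies in the largest number of such sets. Suppose that $j$ sets are not yet hit, and that $u$ lies in $c(u)$ of them. Then $\sum_u\mu(u)c(u)\ge jkm/n$, so some $u$ has $c(u)\ge jk/(2n)$. After $k$ steps, the number of sets not hit would be at most
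\[
n\Big(1-\frac{k}{2n}\Big)^k<ne^{-k^2/(2n)}\le1.
\]
Thus $|S|\le k$. Keep for each vertex the list of sets that contain it, and decrement the counters of the members of a set when it is first hit. This takes $O(nk)$ time in total, and each of the at most $k$ choices takes $O(n)$ time.

Finally, let $s\in S\cap N(v)$. Every vertex of $B_S(v)$ is closer to $v$ than $s$ is, so it leaves the queue before $s$. Therefore $B_S(v)\subseteq N(v)\setminus\{s\}$.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:det}}
The estimate of Theorem~\ref{thm:main} can be computed deterministically in $O(m\sqrt{n\log n})$ time.
\end{reminder}

\begin{proof}
Run Estimate on the set of Lemma~\ref{lem:det}. Then $|S|,|T|\le k$, and Lemma~\ref{lem:approx} applies.
\end{proof}

\section{Diameter approximation and satisfiability}

The reduction below combines the splitting of variables due to Williams~\cite{Wil} with the graph of~\cite{RV}; see also~\cite{BCH}. The two auxiliary vertices that it usually contains appear here as tautological clauses.

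\begin{reminder}{Theorem~\ref{thm:hard}}
A $(3/2-\eps)$-approximation of the diameter of undirected unweighted graphs in $O(m^{2-\eps})$ time yields an $O^*((2-\delta)^N)$ time algorithm for CNF-SAT, for some $\delta>0$.
\end{reminder}

\begin{proof}
We may assume that $\eps\le1/2$ and $N\ge2$. Split the variables into two halves of size at most $\lceil N/2\rceil$. For each half, add to the formula a clause $x\vee\neg x$ with $x$ in that half. Create a vertex for each clause and for each assignment to one of the halves. Make the clauses a clique, and join an assignment to each clause in which it makes no literal true.

Every assignment is adjacent to the tautology of the other half. Hence $D\le3$, and only two assignments on different halves can be at distance $3$. Two such assignments are at distance $3$ exactly when they have no common neighbor, that is, when together they satisfy every clause. So $D=3$ if the formula is satisfiable, and $D\le2$ otherwise.

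A $(3/2-\eps)$-approximation distinguishes these possibilities, since $3/(3/2-\eps)>2$. The graph has $O^*(2^{N/2})$ edges and is built in $O^*(2^{N/2})$ time, so the total time is $O^*(2^{(1-\eps/2)N})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGH}
R.~Agarwal, P.~B.~Godfrey and S.~Har-Peled.
Faster approximate distance queries and compact routing in sparse graphs.
arXiv:1201.2703, 2012.

\bibitem{ACIM}
D.~Aingworth, C.~Chekuri, P.~Indyk and R.~Motwani.
Fast estimation of diameter and shortest paths (without matrix multiplication).
\emph{SIAM J. Comput.}, 28:1167--1181, 1999.

\bibitem{BCH}
M.~Borassi, P.~Crescenzi and M.~Habib.
Into the square: on the complexity of quadratic-time solvable problems.
arXiv:1407.4972, 2014.

\bibitem{CGR}
M.~Cairo, R.~Grossi and R.~Rizzi.
New bounds for approximating extremal distances in undirected graphs.
In \emph{Proc. SODA}, 2016.

\bibitem{CLRSTV}
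S.~Chechik, D.~H.~Larkin, L.~Roditty, G.~Schoenebeck, R.~E.~Tarjan and V.~Vassilevska Williams.
Better approximation algorithms for the graph diameter.
In \emph{Proc. SODA}, 2014.

\bibitem{CG}
K.~Choudhary and O.~Gold.
Diameter spanners, eccentricity spanners, and approximating extremal distances.
arXiv:1812.01602, 2018.

\bibitem{KRQV}
Y.~Kirkpatrick, L.~Roditty, R.~Qi and V.~Vassilevska Williams.
New diameter approximations via distance oracle techniques.
In \emph{Proc. ICALP}, 2026. arXiv:2604.27142.

\bibitem{RTZ}
L.~Roditty, M.~Thorup and U.~Zwick.
Deterministic constructions of approximate distance oracles and spanners.
In \emph{Proc. ICALP}, 2005.

\bibitem{RV}
L.~Roditty and V.~Vassilevska Williams.
Approximating the diameter of a graph.
arXiv:1207.3622, 2012. Theorem numbers refer to this version.
Conference version: Fast approximation algorithms for the diameter and radius of sparse graphs, \emph{Proc. STOC}, 2013.

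\bibitem{TZ}
M.~Thorup and U.~Zwick.
Approximate distance oracles.
\emph{J. ACM}, 52:1--24, 2005.

\bibitem{Wil}
R.~Williams.
A new algorithm for optimal 2-constraint satisfaction and its implications.
\emph{Theoret. Comput. Sci.}, 348:357--365, 2005.

\end{thebibliography}

\end{document}
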